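\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal C}
\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Sharp smoothness of CBI semigroups]{Sharp smoothness of continuous state branching with immigration semigroups at all positive times}
\author{Claude}
\date{Autonomous unpublished manuscript}

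\begin{abstract}
We consider a continuous state branching process with immigration under Grey's condition alone. We show that its heat kernel is analytic in time on the whole of $(0,\infty)$, entire in the starting point and continuous in the arrival point on $(0,\infty)$. Chazal, Loeffen and Patie obtained smoothness after a waiting time, excluding the critical case and assuming exponential moments in the subcritical case. We also bound from both sides the H\"older exponent of the kernel in the arrival point, and the bounds coincide under a mild condition on the mechanisms. In particular, the kernel is infinitely differentiable whenever the two L\'evy measures are, and we characterize its differentiability across the origin. The proofs replace the spectral expansion by an expansion in convolution powers which converges at every positive time.
\end{abstract}
\maketitle

\section{Introduction and main results}

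We study the regularity of the fundamental solution $P_t(x,dy)$ of the evolution equation $\partial_tu=\mathbf Au$ on $[0,\infty)$, where
\begin{align*}
\mathbf Af(x)={}&\sigma^2xf''(x)+(b-mx)f'(x)-(a+qx)f(x)+\int_0^\infty\big(f(x+r)-f(x)\big)\mu(dr)\\
&+x\int_0^\infty\big(f(x+r)-f(x)-rf'(x)\one_{\{r<1\}}\big)\Pi(dr).
\end{align*}
Here $\sigma,a,b,q\ge0$, $m\in\R$, and $\Pi,\mu$ are positive measures on $(0,\infty)$ which integrate $1\wedge r^2$ and $1\wedge r$ respectively. The operator $\mathbf A$ generates a continuous state branching process with immigration (CBI), see Kawazu and Watanabe \cite{KW}. It is non-local, it degenerates at the origin, and it may have no diffusion part.

Three kinds of methods have been applied to this question. The first is Fourier inversion. With it, Filipovi\'c, Mayerhofer and Schneider \cite{FMS} obtained a density in $C^n(\R)$ when $\sigma>0$ and $n+1<b/\sigma^2$; see also Friesen, Jin, Kremer and R\"udiger \cite{FJKR}. Such results are limited by the behaviour of the density at $0$.

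The second is probabilistic. Li and Ma \cite{LM} proved the strong Feller property by coupling under Grey's condition, see also \cite{Li}, and Chen and Ma \cite{CM} recently studied it without that condition. Friesen, Jin and R\"udiger \cite{FJR} obtained densities with Besov regularity of small order when the noise is non-degenerate.

The third is spectral, and it has given the most precise results we know of. Refining an expansion of Ogura \cite{Og}, Chazal, Loeffen and Patie \cite[Theorem 1.1]{CLP} proved that the kernel is smooth in $(t,x)$ and gave sufficient conditions for its differentiability in $y$. Their theorem holds for $t>T_0$, where $T_0$ is the abscissa of convergence of the expansion. It excludes the critical case, and in the subcritical case it requires exponential moments for $\Pi$ and $\mu$.

We remove these three restrictions and determine how smooth the kernel is in $y$. The main point is that $P_t(x,\cdot)$ is the convolution of an invariant measure with a holomorphic function of one fixed element of a convolution algebra. This element has arbitrarily small norm for a suitable weight, so no condition on $t$ arises. We then separate small jumps from large ones. Away from the origin the small jumps contribute a term which is as smooth as we wish, and the large jumps enter linearly up to a smoother remainder.

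The branching and immigration mechanisms are
\begin{equation}\label{mech}
\begin{split}
\psi(u)&=\sigma^2u^2+mu-q+\int_0^\infty\big(e^{-ur}-1+ur\one_{\{r<1\}}\big)\Pi(dr),\\
\phi(u)&=a+bu+\int_0^\infty(1-e^{-ur})\mu(dr).
\end{split}
\end{equation}
With $e_\lambda(y)=e^{-\lambda y}$, the sub-probability kernel $P_t(x,dy)$ is determined by
\begin{equation}\label{lap}
P_te_\lambda(x)=\exp\Big(-xv_t(\lambda)-\int_0^t\phi(v_s(\lambda))ds\Big),\qquad \partial_tv_t=-\psi(v_t),\quad v_0(\lambda)=\lambda>0,
\end{equation}
and each $v_t$ is a Bernstein function. \emph{Our only standing assumption is Grey's condition}
\begin{equation}\label{G}\tag{G}
\psi(u)>0\text{ for large }u\quad\text{and}\quad\int^\infty\frac{du}{\psi(u)}<\infty .
\end{equation}
Let $\theta\geq0$ be the largest zero of $\psi$ and fix $u_0>\theta$. For $\lambda>\theta$ put
\[
F(\lambda)=\int_\lambda^\infty\frac{du}{\psi(u)},\qquad \Phi(\lambda)=\int_{u_0}^\lambda\frac{\phi(u)}{\psi(u)}du,\qquad h(\lambda)=\frac{\lambda\phi(\lambda)}{\psi(\lambda)} .
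\]
By convexity of $\psi$, the function $F$ is a decreasing bijection from $(\theta,\infty)$ onto $(0,\infty)$. We denote its inverse by $t\mapsto\bar v_t$ and set
\[
g(t,x)=\exp\big(\Phi(\bar v_t)-x\bar v_t\big).
\]
We write $\widehat T$ for the Laplace transform of $T$. The scale function $W$ is defined by $\widehat W=1/\psi$ on $(\theta,\infty)$. With $\bar\mu(r)=\mu((r,\infty))$, let
\begin{equation}\label{kappa}
w(y)=\frac{W(y)}y,\qquad \kappa(y)=bW'(y)+\int_0^yW'(y-r)\big(a+\bar\mu(r)\big)dr,\qquad y>0,
\end{equation}
so that $\widehat w=F$ and $\widehat\kappa=\phi/\psi$. Our upper bounds on the regularity will use the condition
\begin{equation}\label{B}\tag{B}
\limsup_{u\to\infty}h(u)<\infty,
\end{equation}
which holds for instance when $\sigma>0$ or $\phi$ is bounded. We put
\[
\gamma=\begin{cases}\liminf_{u\to\infty}\Phi(u)/\log u&\text{if \eqref{B} holds,}\\ \liminf_{y\downarrow0}\kappa(y)&\text{otherwise,}\end{cases}
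\qquad\qquad \bar\gamma=\limsup_{u\to\infty}\frac{\Phi(u)}{\log u}.
\]

For $\lambda\in\R$, let $\M_\lambda$ be the Banach algebra, under convolution, of complex measures $M$ on $[0,\infty)$ with $\|M\|_\lambda=\int e^{-\lambda y}|M|(dy)<\infty$. Let
\[
R=\sup\Big\{\eta\ge0;\ \int_1^\infty e^{\eta r}(\Pi+\mu)(dr)<\infty\Big\}\in[0,\infty].
\]
For $\lambda>-R$, let $\zeta_\lambda$ be the time at which the solution $v_t(\lambda)$ of the equation in \eqref{lap} leaves $(-R,\infty)$. Note that $\zeta_\lambda=\infty$ if $\lambda>0$ or $\psi(\lambda)\le0$.

For $\tau\ge0$, $C^\tau$ is the usual space of $\tau$ times continuously differentiable functions, understood in the local H\"older sense when $\tau$ is not an integer. For $s\in\R$, $\Z^s=B^s_{\infty,\infty}$ is the H\"older--Zygmund space. The \emph{exponent} of a distribution $T$ on $(0,\infty)$ is
\[
\s(T)=\sup\{s\in\R;\ T\in\Z^s_{loc}(0,\infty)\}.
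\]
Thus $\s(T)=\infty$ if and only if $T\in C^\infty(0,\infty)$. A measure has exponent at least $-1$, with equality if it has an atom. We set
\[
\s_0=\min\big(\s(\kappa),\s(W)\big).
\]
Finally, we call a function of $(t,x)$ with values in a Banach space \emph{analytic} if every time $t_0$ under consideration is the centre of a disc $\Delta$ such that the function extends holomorphically to $\Delta\times\C$. For an open interval $E$, we write $p\in C^{\omega,\tau}(E)$ if $(t,x)\mapsto p_t(x,\cdot)\in C^\tau(K)$ is analytic on $(0,\infty)\times[0,\infty)$ for every compact interval $K\subset E$. In that case all the derivatives $\partial_t^i\partial_x^j\partial_y^lp$ with $l\le\tau$ are jointly continuous.

\begin{thm}\label{main}
Assume \eqref{G}.
\begin{enumerate}
\item For every $\lambda>-R$, the map $(t,x)\mapsto P_t(x,\cdot)\in\M_\lambda$ is analytic on $(0,\zeta_\lambda)\times[0,\infty)$. Hence so is $P_tf(x)$ for every Borel function $f$ with $|f|\le Ce_\lambda$.
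\item For every bounded Borel function $f$ and every $t>0$, the function $P_tf$ is entire, and $|\partial_x^jP_tf(x)|\le(2\bar v_t)^j\|f\|_\infty$ for $x\ge0$. These derivatives are of class $C^1$ in $t>0$.
\item For all $t>0$ and $x\ge0$,
\[
P_t(x,dy)=e^{-\Phi(\infty)}g(t,x)\,\delta_0(dy)+p_t(x,y)\,dy,
\]
where $p_t(x,y)=0$ for $y\le0$, and the following hold.
\begin{enumerate}
\item[a)] $p\in C^{\omega,\tau}(0,\infty)$ for $\tau=0$, for every $0\le\tau<\gamma+\s_0$, and for every integer $\tau$ such that $\kappa,W\in C^\tau(0,\infty)$.
\item[b)] Assume \eqref{B}. For each $t>0$ and all $x\ge0$ with at most one exception,
\[
\gamma+\s_0\le\s\big(p_t(x,\cdot)\big)\le\bar\gamma+\s_0 .
\]
\item[c)] Let $n\ge0$ be an integer. If $n+1<\gamma$, there is no atom and $p\in C^{\omega,n}(\R)$. Under \eqref{B}, the same conclusion holds if
\begin{equation}\label{bdry}
\lim_{u\to\infty}\big(\Phi(u)-(n+1)\log u\big)=\infty,
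\end{equation}
and if \eqref{bdry} fails then none of the measures $P_t(x,\cdot)$ has a density in $C^n(\R)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{remark}
Let us compare with \cite[Theorem 1.1]{CLP}. The test functions allowed there satisfy $|f|\le Ce_\lambda$ for some $\lambda>-R$ with $\zeta_\lambda=\infty$, so they are covered by (1) at all times. The gain of $\lceil\liminf_{y\downarrow0}\kappa(y)\rceil-1$ derivatives in $y$ obtained there is replaced by the real number $\gamma\ge\liminf_{y\downarrow0}\kappa(y)$. We need none of the side conditions on $\kappa(0^+)$ and on the integrability of $\kappa'$. Part b) and the necessary and sufficient condition in c) have no counterpart in \cite{CLP}. On the other hand, \cite{CLP} gives holomorphy in the half-plane $\Re t>T_0$, whereas we work in a neighbourhood of $(0,\infty)$. Section \ref{ex1} shows that $T_0$ can be arbitrarily large and that holomorphy in $\Re t>0$ is false in general.
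\end{remark}

\begin{remark}
The regularity in $x$ in (2) is an easy consequence of the compound Poisson structure behind the coupling of \cite{LM}. It fails without \eqref{G}, since for $\phi\equiv0$ one then has $P_t(x,\{0\})=\one_{\{x=0\}}$. The class $C^1$ in (2) cannot be improved, see Section \ref{ex2}. The exception in b) does occur: if $\phi\equiv0$ then $p_t(0,\cdot)=0$. When $h$ is unbounded we prove only lower bounds on the regularity.
\end{remark}

The next result expresses $\gamma$ and $\s_0$ through the mechanisms. Let $\alpha\le\bar\alpha$ be the lower and upper limits of $\log\psi(u)/\log u$ as $u\to\infty$, and let $\beta$ be the upper limit of $\log(1+\phi(u))/\log u$. Then $0\le\beta\le1\le\alpha\le\bar\alpha\le2$.

\begin{prop}\label{crit}
Assume \eqref{G}.
\begin{enumerate}
\item We have $\gamma\ge\liminf_{y\downarrow0}\kappa(y)$. If $h(u)$ has a limit in $[0,\infty]$ as $u\to\infty$, then $\gamma$ and $\bar\gamma$ are equal to this limit.
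\item We have
\begin{gather}
\s(\Pi)+2\alpha\le\s(W)\le\s(\Pi)+2\bar\alpha,\label{sW}\\
\s(\kappa)\ge\min\big(\s(\mu)+\alpha,\ \s(\Pi)+2\alpha-\beta\big),\label{sk}\\
\s(\mu)\ge\min\big(\s(\kappa)-\bar\alpha,\ \s(\Pi)+\alpha-\beta\big).\label{smu}
\end{gather}
\end{enumerate}
\end{prop}

\begin{remark}
The relation between the smoothness of $W$ and that of $\Pi$ is the subject of a conjecture of Doney, see \cite[Section 3.5]{KKR}. Results on integer orders of differentiability are due to Chan, Kyprianou and Savov \cite{CKS} when $\sigma>0$, and to Behme, Oechsler and Schilling \cite{BOS} for some classes with $\sigma=0$. The bounds \eqref{sW} concern the H\"older scale and do not decide what happens at the critical exponent.
\end{remark}

\begin{cor}\label{cor}
Assume \eqref{G}.
\begin{enumerate}
\item If $\Pi$ and $\mu$ have $C^\infty$ densities on $(0,\infty)$, or if $h(u)\to\infty$, then $p\in C^{\omega,\tau}(0,\infty)$ for all $\tau$. Conversely, if \eqref{B} holds and $p_t(x,\cdot)\in C^\infty(0,\infty)$ for one $t>0$ and two values of $x$, then $\Pi$ and $\mu$ have $C^\infty$ densities on $(0,\infty)$.
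\item One always has $\s(p_t(x,\cdot))\ge\gamma+\alpha-1$. If $h$ has a finite limit, $\alpha=\bar\alpha$ and $\mu$ has an atom, then for each $t>0$ equality holds for all $x$ but at most one.
\item If $\phi\equiv0$ and $\alpha=\bar\alpha$, then $\s(p_t(x,\cdot))=\s(\Pi)+2\alpha$ for all $t,x>0$.
\end{enumerate}
\end{cor}

Part (3) of Theorem \ref{main} rests on the following substitute for the spectral expansion. Let $\V$ be the positive measure with $\widehat\V=e^{-\Phi}$ on $(\theta,\infty)$, constructed in Section \ref{sec:inv}.

\begin{thm}\label{exp}
Assume \eqref{G}. For all $t>0$ and $x\ge0$,
\begin{equation}\label{series}
P_t(x,\cdot)=\sum_{n=0}^\infty\frac{\partial_t^ng(t,x)}{n!}\;w^{*n}*\V .
\end{equation}
The series converges, locally uniformly in $(t,x)$, in each of the spaces $C^\tau(K)$ provided by parts a) and c) of Theorem \ref{main}(3). It may be differentiated term by term in $t$ and $x$.
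\end{thm}

\begin{remark}
The Laplace transform identity behind \eqref{series} is, up to a change of variable, that of Ogura \cite[Proposition 1.2]{Og}. In \cite{Og,CLP} it is expanded in powers of $e^{-\psi'(\theta)F}$, while we expand it in powers of $F$. The function $\kappa$ was introduced by Keller-Ressel and Mijatovi\'c \cite{KM}. The measure $w(y)dy$ is the stationary measure of the process without immigration, and series in its convolution powers represent the quasi-stationary laws, see Liu, Ren and Yang \cite{LRY}.
\end{remark}

Section \ref{sec:pre} contains the analytic tools and the proof of Proposition \ref{crit}. Section \ref{sec:inv} deals with $\V$, and Section \ref{sec:terms} with its convolutions with functions of $w$. The remaining statements are proved in Section \ref{sec:proofs}, and Section \ref{sec:ex} gives examples.

\section{Preliminary results and proof of Proposition \ref{crit}}\label{sec:pre}

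\subsection{Estimates on the mechanisms and on the scale function}
We write $f\asymp f_1$ when $f/f_1$ lies between two positive constants. Let
\[
L(u)=\sigma^2u+\int_{(0,1)}r(1\wedge ur)\Pi(dr).
\]
This function is non-decreasing and satisfies $L(2u)\le2L(u)$.

\begin{lemma}\label{est}
We have $L(\infty)=\infty$. For $\Re\lambda\ge0$ and $|\lambda|$ large,
\[
|\psi(\lambda)|\asymp|\lambda|L(|\lambda|)\qquad\text{and}\qquad|\phi(\lambda)|\le C\phi(|\lambda|).
\]
If moreover $\Re\lambda\ge1$, then $|\psi'(\lambda)|\le CL(|\lambda|)$.
\end{lemma}

\begin{proof}
Let $j(z)=\int_0^1(1-e^{-sz})ds$. For $\Re\lambda\geq0$ and $|\lambda|\ge1$,
\[
\frac{\psi(\lambda)}\lambda=\sigma^2\lambda+\int_{(0,1)}r\,j(\lambda r)\Pi(dr)+O(1).
\]
On $\Re z\ge0$ we have $\Re j(z)>0$ for $z\ne0$, $j(z)\sim z/2$ at $0$ and $j(z)\to1$ at infinity. Hence $|j(z)|\asymp1\wedge|z|$. If also $\Im z\ge0$, then $\Im j(z)=\int_0^1e^{-s\Re z}\sin(s\Im z)ds\ge0$, because the weight is non-increasing. So for $\Im\lambda\ge0$ the term $\sigma^2\lambda$ and the integrand lie in the first quadrant, and the sum of the first two terms has modulus comparable to $L(|\lambda|)$. The case $\Im\lambda\le0$ follows by conjugation. Condition \eqref{G} now forces $L(\infty)=\infty$, and the first estimate follows. The other two follow from \eqref{mech} and the bound $|1-e^{-z}|\le2\wedge|z|$ for $\Re z\ge0$.
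\end{proof}

In particular the L\'evy process with exponent $\psi$ has unbounded variation. We use the following known facts: $W(0)=0$, $W\in C^1(0,\infty)$, the function $W'/W$ is positive and non-increasing, and
\begin{equation}\label{West}
W(y)\asymp1/L(1/y)\qquad\text{as }y\downarrow0 .
\end{equation}
See \cite[Section 8.2]{Ky} and \cite[Proposition III.1]{Be}, or \cite[Section 2]{CLP}. The case $\theta>0$ reduces to $\theta=0$, since $e_\theta W$ is the scale function of $\psi(\theta+\cdot)$. By \eqref{West}, $W(y)\le CW(y/2)$ for small $y$.

\begin{lemma}\label{bv}
The functions $\kappa$ and $w$ are continuous on $(0,\infty)$ and integrable at $0$. For each $K>0$, the total variations on $\R$ of $\kappa\one_{[\delta,K]}$ and $w\one_{[\delta,K]}$ are finite, and they are $O(1/\delta)$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
Integrability holds because $\widehat\kappa$ and $\widehat w$ are finite on $(\theta,\infty)$. By monotonicity,
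\[
\frac{W'(\delta)}{W(\delta)}\le\frac2\delta\log\frac{W(\delta)}{W(\delta/2)}=O(1/\delta).
\]
Thus $W'$ and $w$ are products of the increasing function $W$ with positive non-increasing functions which are $O(1/\delta)$ at $\delta$. So they satisfy the variation bound, and so does $a+\bar\mu$. In the convolution in \eqref{kappa}, restrict both factors to $(0,K]$ and split each of them at $\delta/2$. The convolution of the two pieces near $0$ vanishes on $[\delta,K]$. Each other term is the convolution of a function of bounded $L^1$ norm with a bounded function of variation $O(1/\delta)$. It is therefore continuous, with variation $O(1/\delta)$.
\end{proof}

\subsection{Smoothness of convolutions}
Let $\D$ be the convolution algebra of distributions on $\R$ supported in $[0,\infty)$. Let $\M\subset\D$ be the subalgebra of Radon measures and put $\Z^s_+=\D\cap\Z^s_{loc}(\R)$, so that $\M\subset\Z^{-1}_+$. For $c\in\R$, let $I^c\in\D$ have Laplace transform $\lambda^{-c}$. For $c>0$ it is the function $y^{c-1}/\Gamma(c)$.

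We say that $T\in\D$ has \emph{gain} $c$ if $T\in I^c*\M$. Gains add under convolution, and gain $c$ implies every smaller gain. A function in $\D$ which is locally of bounded variation on $\R$ has gain $1$. Moreover,
\begin{equation}\label{gain}
T*\Z^s_+\subset\Z^{s+c}_+\qquad\text{if $T$ has gain $c$.}
\end{equation}
Indeed, the restriction to $(-\infty,K)$ of a convolution in $\D$ depends only on the restrictions of the factors, so we may work with compact supports. Convolution with a finite measure preserves $\Z^s$. Also $e_1\cdot(I^c*S)=(1+\partial)^{-c}(e_1S)$, and $(1+i\xi)^{-c}$ is a symbol of order $-c$, which maps $\Z^s$ into $\Z^{s+c}$ \cite[Proposition 2.78]{BCD}.

\begin{lemma}\label{carl}
Let $U$ be holomorphic in a half-plane $\Re\lambda>\lambda_0>0$, with $|U(\lambda)|+|\lambda U'(\lambda)|\le C|\lambda|^{-c'}$. Then $U$ is the Laplace transform of an element of $\D$ which has every gain $c<c'$.
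\end{lemma}

\begin{proof}
Replacing $U$ by $\lambda^cU$, we may assume $c=0<c'$. Being bounded, $U$ is the transform of some $T\in\D$. Fix $u>\lambda_0$ and cut $\xi\mapsto U(u+i\xi)$ into pieces $U_j$ with a smooth dyadic partition of unity. Carlson's inequality gives $\|\mathcal F^{-1}U_j\|_1^2\le C\|U_j\|_2\|U_j'\|_2\le C2^{-2jc'}$. Summing over $j$, we get $e_uT\in L^1$.
\end{proof}

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, and let $\chi_\e(y)=\chi(y/\e)$. We shall work with families in $\D$ indexed by $\e\in(0,1)$. We write $(S_\e)\in\A^s$ if
\begin{itemize}
\item all the $S_\e$ belong to $\Z^{-N}_+$ for one $N$, and
\item for every $\eta>0$, we have $S_\e\in\Z^s_{loc}(\eta,\infty)$ as soon as $\e$ is small enough.
\end{itemize}
A constant family $S\in\M$ belongs to $\A^s$ if and only if $S\in\Z^s_{loc}(0,\infty)$. Next, let
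\[
\Gamma_\e=\Big\{\lambda\in\C;\ \Re\lambda\ge-\frac{\log(2+|\Im\lambda|)}{2\e}\Big\}.
\]
Note that
\begin{equation}\label{half}
|e^{-\lambda r}|\le(2+|\lambda|)^{1/2}\qquad\text{for }\lambda\in\Gamma_\e,\ 0\le r\le\e .
\end{equation}
We call $(T_\e)$ \emph{tame} if there is $N\ge0$ with the following property. For each $\e$, the transform $\widehat T_\e$ exists in a right half-plane, extends holomorphically to $\Gamma_\e$ minus a bounded set, and is $O(|\lambda|^N)$ there. The bounded set and the constant may depend on $\e$. Convolutions of tame families are tame.

The next lemma uses the contour of the Paley--Wiener theorem for singular supports \cite[Theorem 7.3.8]{Ho}.

\begin{lemma}\label{tame}
Let $(T_\e)$ be tame.
\begin{enumerate}
\item $(T_\e)\in\A^s$ for every $s$.
\item If each $T_\e$ has gain $c$ and $(S_\e)\in\A^s$, then $(T_\e*S_\e)\in\A^{s+c}$.
\end{enumerate}
\end{lemma}

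\begin{proof}
(1) By Laplace inversion $I^{N+2}*T_\e$ is continuous, so $T_\e\in\Z_+^{-N-2}$. For a test function $f$ supported in $(0,\infty)$,
\[
\langle T_\e,f\rangle=\frac1{2\pi i}\int\widehat T_\e(\lambda)\widehat f(-\lambda)d\lambda
\]
along a vertical line far to the right. On the left of this line, $\widehat f(-\lambda)$ decays faster than any power of $|\lambda|$. We may therefore move the line to a contour which coincides with $\partial\Gamma_\e$ outside a bounded set. On $\partial\Gamma_\e$ we have $|e^{\lambda y}|=(2+|\Im\lambda|)^{-y/(2\e)}$. Hence, for $y>2\e(N+k+1)$, the distribution $T_\e$ is given by the integral of $\widehat T_\e(\lambda)e^{\lambda y}/(2\pi i)$ over this contour, and this integral can be differentiated $k$ times.

(2) The first requirement in the definition of $\A^{s+c}$ follows from \eqref{gain}. Fix $\eta>0$ and write
\[
T_\e*S_\e=T_\e*\big((1-\chi_\eta)S_\e\big)+\big((1-\chi_\eta)T_\e\big)*(\chi_\eta S_\e)+(\chi_\eta T_\e)*(\chi_\eta S_\e).
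\]
For small $\e$ the first term is in $\Z_+^{s+c}$, by \eqref{gain}. The compactly supported distributions $\chi_\eta S_\e$ have bounded order, so by (1) the second term is as smooth as we wish for small $\e$. The third term vanishes on $(2\eta,\infty)$.
\end{proof}

\subsection{Proof of Proposition \ref{crit}}
\subsubsection*{Proof of (1)}
Since $h(u)=u\widehat\kappa(u)=u\Phi'(u)$, we have
\[
\liminf_{y\downarrow0}\kappa(y)\le\liminf_{u\to\infty}h(u)\le\liminf_{u\to\infty}\frac{\Phi(u)}{\log u}\le\bar\gamma\le\limsup_{u\to\infty}h(u).
\]
It remains to show that $h(u)\to\infty$ implies $\kappa(y)\to\infty$ as $y\downarrow0$. Let $H(y)=b+\int_0^y(a+\bar\mu(r))dr$. This function is positive and concave, and $H(y)\asymp y\phi(1/y)$. Then $J=WH$ is log-concave, $J(0^+)=0$, and $J(y)/y\asymp h(1/y)\to\infty$ by \eqref{West} and Lemma \ref{est}. Using right derivatives, we obtain from \eqref{kappa} that $\kappa(y)\ge W(y)H'(y)$ and, for small $y$, that
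\[
\kappa(y)\ge H(y/2)\inf_{[y/2,y]}W'\ge\frac{H(y)}2\,W(y/2)\frac{W'(y)}{W(y)}\ge cH(y)W'(y).
\]
Hence $\kappa\ge c'J'$ near $0$, with $c'>0$. By log-concavity, $d=J(y)/J'(y)$ tends to $0$ with $y$, and $J(y+d)\le eJ(y)$. Therefore $J'(y)=J(y)/d\ge J(y+d)/(e(y+d))\to\infty$.

\subsubsection*{Proof of (2)}
Consider the finite measures $\Pi^\e=(1-\chi_\e)\Pi$ and $\mu^\e=(1-\chi_\e)\mu$, and put
\[
\psi_\e=\psi-\widehat{\Pi^\e},\qquad\phi_\e=\phi+\widehat{\mu^\e}.
\]
These functions have the form \eqref{mech}, with L\'evy measures $\chi_\e\Pi$ and $\chi_\e\mu$, so they are entire. The estimates of Lemma \ref{est} hold for $\psi_\e$ with the same $L$. Let $D_\e,E_\e,U_\e\in\D$ have transforms $\psi_\e$, $\phi_\e$ and $1/\psi_\e$.

\emph{These three families are tame.} On $\Re\lambda\ge0$ the required bounds follow from Lemma \ref{est}. In $\Gamma_\e$, \eqref{half} gives $|1-e^{-\lambda r}|\le2(2+|\lambda|)^{1/2}(1\wedge|\lambda|r)$ for $r\le\e$. Hence $\phi_\e(\lambda)=O(|\lambda|^{3/2})$ and $\psi_\e'(\lambda)=O(|\lambda|^{1/2}L(|\lambda|))$ there. For large $\lambda\in\Gamma_\e$ with $\Re\lambda<0$, integration along a horizontal segment gives
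\[
\psi_\e(\lambda)=\psi_\e(i\Im\lambda)+O\big(|\lambda|^{1/2}L(|\lambda|)\log|\lambda|\big).
\]
So $|\psi_\e(\lambda)|\asymp|\lambda|L(|\lambda|)$ in $\Gamma_\e$ outside a bounded set, which proves the claim.

\emph{Their gains are as follows.} By Lemmas \ref{est} and \ref{carl}, $W$ and $U_\e$ have every gain $c<\alpha$, and $D_\e$ has gain $-c$ for every $c>\bar\alpha$. We claim that $E_\e$ has gain $-c$ for every $c>\beta$. It has gain $-1$, because $\phi_\e(\lambda)/\lambda$ is the transform of a measure. If $\beta<c<1$, then $b=0$, and $\int_0^1r^c\mu(dr)<\infty$ since $\bar\mu(r)\le C\phi(1/r)$. In that case
\[
I^c*E_\e=\phi_\e(0)I^c+\int\big(I^c-I^c(\cdot-r)\big)\chi_\e(r)\mu(dr)
\]
is locally integrable, because $\|I^c-I^c(\cdot-r)\|_{L^1}=2r^c/\Gamma(c+1)$. This proves the claim. It follows that $\kappa=(E_\e-\mu^\e)*W$ has every gain $c<\alpha-\beta$.

Taking Laplace transforms, one checks the identities
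\begin{align*}
W&=U_\e-\Pi^\e*W*U_\e,\\
\Pi^\e&=D_\e-D_\e*D_\e*W+\Pi^\e*\Pi^\e*W,\\
\kappa&=E_\e*U_\e-\mu^\e*W-\Pi^\e*W*U_\e*E_\e,\\
\mu^\e&=E_\e-D_\e*\kappa-\Pi^\e*\kappa .
\end{align*}
In each line the first term on the right is tame, so it lies in every $\A^s$. Moreover $\Pi^\e\in\Z^s_+$ for $s<\s(\Pi)$, and $\Pi^\e=\Pi$ on $(\e,\infty)$; the same holds for $\mu$. By \eqref{gain}, the first line gives the lower bound in \eqref{sW} and the third gives \eqref{sk}. By \eqref{gain} and Lemma \ref{tame}(2), the fourth line gives \eqref{smu}. In the same way, since $\Pi^\e*W$ has gain $1$, the second line gives
\[
\s(\Pi)\ge\min\big(\s(W)-2\bar\alpha,\ \s(\Pi)+1\big).
\]
As $\s(\Pi)\ge-1$, this is the upper bound in \eqref{sW}. \qed

\section{Smoothness of the invariant measure}\label{sec:inv}

Since $\Phi'=\widehat\kappa$, we have for $u\geq0$
\[
\Phi(u_0+u)=\int_0^\infty(1-e^{-uy})e^{-u_0y}\frac{\kappa(y)}ydy .
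\]
This is the Laplace exponent of an infinitely divisible law. Multiplying that law by $e^{u_0y}$ gives a positive measure $\V$ with $\widehat\V=e^{-\Phi}$ on $(u_0,\infty)$, and the same construction at other base points shows that this identity holds on $(\theta,\infty)$. We have $\V(\{0\})=e^{-\Phi(\infty)}$. The identity \eqref{key} below shows that $\V$ is invariant for $P$; it need not be finite.

The comparison with a gamma law used in the next proof is classical for self-decomposable laws, see Wolfe \cite{Wo} and \cite[Section 28]{Sa}.

\begin{prop}\label{inv}
\begin{enumerate}
\item The measure $\V$ has gain $0$ and every gain $c<\gamma$.
\item Under \eqref{B}, $\V$ has a convolution inverse $\V^{-1}\in\D$, which has gain $-c$ for every $c>\bar\gamma$.
\item Under \eqref{B}, $\V$ has a density in $C^n(\R)$ if and only if \eqref{bdry} holds.
\end{enumerate}
\end{prop}

\begin{proof}
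Suppose that $0<c<\liminf_{y\downarrow0}\kappa(y)$, and choose $\delta>0$ with $\kappa\ge c$ on $(0,\delta)$. The derivative of $\Phi(\lambda)-c\log\lambda$ is the transform of $\kappa-c$. Hence
\[
\lambda^ce^{-\Phi(\lambda)}=C\exp\Big(-\int_0^\delta(1-e^{-\lambda y})\frac{\kappa(y)-c}ydy\Big)\exp\Big(\int_\delta^\infty e^{-\lambda y}\frac{\kappa(y)-c}ydy\Big).
\]
Both factors are transforms of measures, so $\V$ has gain $c$. This proves (1) when \eqref{B} fails.

Assume now \eqref{B}. By Lemma \ref{est}, $|\Phi'(\lambda)|\le C/|\lambda|$ in a half-plane $\Re\lambda\ge\lambda_0$. Integrating along a circular arc, we get in this half-plane
\begin{equation}\label{symb}
|\Phi(\lambda)-\Phi(|\lambda|)|\le C,\qquad |e^{\pm\Phi(\lambda)}|+\big|\lambda(e^{\pm\Phi})'(\lambda)\big|\le Ce^{\pm\Phi(|\lambda|)} .
\end{equation}
Lemma \ref{carl} then gives (1) and (2).

If $\V$ has a density in $C^n(\R)$, this density is $o(y^n)$ at $0$. Then $\widehat\V(u)=o(u^{-n-1})$, which is \eqref{bdry}. Conversely, assume \eqref{bdry} and let $T$ be the $n$-th distributional derivative of $\V$, so that $\widehat T=\lambda^ne^{-\Phi}$. By \eqref{symb}, $\widehat T'(\lambda)=o(|\lambda|^{-2})$ as $|\lambda|\to\infty$ in the half-plane. Thus $yT$ is the continuous function
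\[
y\mapsto-\frac1{2\pi i}\int_{\Re\lambda=u}e^{\lambda y}\widehat T'(\lambda)d\lambda,\qquad u\ge\lambda_0 .
\]
The choice $u=1/y$ shows that this function is $o(y)$ as $y\downarrow0$. So $yT=yf$, where $f$ is continuous on $\R$, vanishes on $(-\infty,0]$ and grows at most exponentially. Therefore $T-f$ is a multiple of $\delta_0$. Since $\widehat T(u)$ and $\widehat f(u)$ tend to $0$ as $u\to\infty$, we conclude that $T=f$.
\end{proof}

\section{The terms of the expansion: localization and smoothness}\label{sec:terms}

By a \emph{germ} we mean a function $G$ holomorphic near $0$. If $M\in\M_{u_0}$ has no atom at $0$, then $\|M\|_\lambda\to0$ as $\lambda\to\infty$. Hence the series
\[
G(M)=\sum_{n\ge0}\frac{G^{(n)}(0)}{n!}M^{*n}
\]
converges in $\M_\lambda$ for large $\lambda$. Its transform is $G(\widehat M)$, and $G\mapsto G(M)$ is an algebra homomorphism. We set
\[
w_\e=\chi_\e w,\qquad w^\e=(1-\chi_\e)w,\qquad\nu^\e(y)=(1-\chi_\e(y))\frac{\kappa(y)}y,\qquad\V_\e=\V*\exp(-\nu^\e).
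\]
Under \eqref{B} we also set $\V_\e^{-1}=\V^{-1}*\exp(\nu^\e)$. The distributions $\V_\e$ and $\V_\e^{-1}$ have the same gains as $\V$ and $\V^{-1}$.

\begin{lemma}\label{small}
The families $(\V_\e)$ and $(G(w_\e))$ are tame, for every germ $G$. Under \eqref{B}, so is $(\V_\e^{-1})$.
\end{lemma}

\begin{proof}
Fix $\e$, and let $f$ be $\chi_\e\kappa$ or $\chi_\e w$. We claim that the entire function $\widehat f$ tends to $0$ as $|\lambda|\to\infty$ in $\Gamma_\e$. Let $\delta=1/\log|\lambda|$. On $(0,\delta)$ the factor $e^{-\lambda y}$ is bounded, so this interval contributes $O(\int_0^\delta f)=o(1)$. On $[\delta,\e]$ we integrate by parts. By Lemma \ref{bv} and \eqref{half}, the contribution is $O(|\lambda|^{-1/2}\log|\lambda|)$. This proves the claim, and it shows that $(G(w_\e))$ is tame with $N=0$.

Next, $\widehat{\V_\e}=e^{-\Phi_\e}$ with $\Phi_\e=\Phi+\widehat{\nu^\e}$. We have $\Phi_\e'=\widehat{\chi_\e\kappa}$, so $\Phi_\e$ is entire. In a half-plane $\Re\lambda\ge\lambda_0$, the function $e^{-\Phi_\e}$ is bounded. Under \eqref{B}, we also have $e^{\Phi_\e}=O(|\lambda|^{\bar\gamma+1})$ there, by \eqref{symb}. In the rest of $\Gamma_\e$ the claim gives
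\[
\Phi_\e(\lambda)-\Phi_\e(\lambda_0+i\Im\lambda)=o(\log|\lambda|).
\]
So the two families are tame, with $N=1$ and $N=\bar\gamma+2$ respectively.
\end{proof}

\begin{prop}\label{terms}
\begin{enumerate}
\item For every germ $G$ and every $\tau$ as in Theorem \ref{main}(3)a), the measure $\V*G(w)$ is of class $C^\tau$ on $(0,\infty)$.
\item Assume \eqref{B}, and let $G_1,G_2$ be germs with $(G_1G_2'-G_1'G_2)(0)\ne0$. Then
\[
\min_{i=1,2}\s\big(\V*G_i(w)\big)\le\bar\gamma+\s_0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Taylor's formula in $\M_\lambda$, with $\lambda$ large, gives measures $M_1,M_2$ such that
\[
G(w)=G(w_\e)+G'(w_\e)*w^\e+w^\e*w^\e*M_1,\qquad\exp(\nu^\e)=\delta_0+\nu^\e+\nu^\e*\nu^\e*M_2 .
\]
Since $\V=\V_\e*\exp(\nu^\e)$, it follows that
\begin{equation}\label{lin}
\V*G(w)=\V_\e*\Big(G(w_\e)+G(w_\e)*\nu^\e+G'(w_\e)*w^\e+Q_\e\Big),
\end{equation}
where $Q_\e\in\nu^\e*\nu^\e*\M+\nu^\e*w^\e*\M+w^\e*w^\e*\M$. By Lemma \ref{bv}, $\nu^\e$ and $w^\e$ have gain $1$. For $s<\s_0$ they also belong to $\Z^s_+$. Hence
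\begin{equation}\label{rem}
Q_\e\in\Z_+^{s+1}\qquad\text{for all }s<\s_0 .
\end{equation}

(1) By Lemmas \ref{small} and \ref{tame}, the family $(\V_\e*G(w_\e))$ belongs to every $\A^s$. The rest of \eqref{lin} lies in $\V_\e*(\nu^\e*\M+w^\e*\M)$. By \eqref{gain} and Proposition \ref{inv}(1), it belongs to $\Z_+^{s+c}$ whenever $s<\s_0$ and either $c=0$ or $c<\gamma$. This settles the case $\tau<\gamma+\s_0$. If $\tau$ is an integer and $\kappa,W\in C^\tau(0,\infty)$, then $\nu^\e,w^\e\in C^\tau(\R)$, and convolution with elements of $\M$ preserves this property. By Lemma \ref{bv} this includes $\tau=0$.

(2) Suppose the inequality is false, so that $0\le\s_0<\infty$. Then we can choose $c>\bar\gamma$ and $s_1\in(\s_0,\s_0+1)$ such that the two constant families $\V*G_i(w)$ belong to $\A^{s_1+c}$. The family $(\V_\e^{-1})$ is tame and has gain $-c$. By Lemma \ref{tame}(2), the bracket in \eqref{lin} belongs to $\A^{s_1}$ for $G=G_1$ and for $G=G_2$. Its first term is in $\A^{s_1}$ because it is tame, and its last term is in $\A^{s_1}$ by \eqref{rem}. Therefore
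\[
\big(G_i(w_\e)*\nu^\e+G_i'(w_\e)*w^\e\big)\in\A^{s_1},\qquad i=1,2 .
\]
The matrix with rows $(G_i,G_i')$ has an inverse whose entries are germs. Evaluated at $w_\e$, these entries are tame families of gain $0$. By Lemma \ref{tame}(2) again, $(\nu^\e)$ and $(w^\e)$ belong to $\A^{s_1}$. Since they coincide with $\kappa(y)/y$ and $W(y)/y$ on $(\e,\infty)$, we obtain $\s_0\ge s_1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{exp}, Theorem \ref{main} and Corollary \ref{cor}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{exp} and Theorem \ref{main}(3)}
For $\lambda>\theta$, the differential equation in \eqref{lap} gives $v_t(\lambda)=\bar v_{t+F(\lambda)}$ and $\int_0^t\phi(v_s(\lambda))ds=\Phi(\lambda)-\Phi(v_t(\lambda))$. Hence
\begin{equation}\label{key}
P_te_\lambda(x)=e^{-\Phi(\lambda)}g\big(t+F(\lambda),x\big).
\end{equation}
The function $\bar v$ is real analytic on $(0,\infty)$, with values in $(\theta,\infty)$. So for each $t_0>0$ there is $\rho>0$ such that $g$ extends holomorphically to $\{|t-t_0|<4\rho\}\times\C$. Let $\mathcal H_\rho$ be the Banach space of bounded holomorphic functions on $\{|z|<\rho\}$, and put $G_{t,x}(z)=g(t+z,x)$. The map $(t,x)\mapsto G_{t,x}\in\mathcal H_\rho$ is holomorphic on $\{|t-t_0|<\rho\}\times\C$. The Taylor polynomials of $G_{t,x}$ converge to it in $\mathcal H_\rho$, locally uniformly in $(t,x)$.

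Choose $\lambda$ so large that $\|w\|_\lambda=F(\lambda)<\rho$. Then $G\mapsto\V*G(w)$ is a bounded linear map from $\mathcal H_\rho$ to $\M_\lambda$. By \eqref{key} and uniqueness of Laplace transforms,
\begin{equation}\label{rep}
P_t(x,\cdot)=\V*G_{t,x}(w),
\end{equation}
which is \eqref{series}. The mass at $0$ is $g(t,x)\V(\{0\})$, as stated.

Let $\tau$ be as in a), and let $K\subset(0,\infty)$ be a compact interval. By Proposition \ref{terms}(1), the map $G\mapsto\V*G(w)|_K$ sends $\mathcal H_\rho$ into $C^\tau(K)$. Its graph is closed, because it is continuous into the space of measures. So it is bounded. Composing it with $(t,x)\mapsto G_{t,x}$ proves a), as well as the convergence of \eqref{series} in $C^\tau(K)$. Term by term differentiation follows from holomorphy.

The lower bound in b) is contained in a). Since $\partial_t\bar v_t=-\psi(\bar v_t)$, we have
\[
G_{t,x}'(0)/G_{t,x}(0)=x\psi(\bar v_t)-\phi(\bar v_t),\qquad\text{with }\psi(\bar v_t)>0 .
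\]
Thus Proposition \ref{terms}(2) applies to $G_{t,x_1}$ and $G_{t,x_2}$ whenever $x_1\ne x_2$. The upper bound can therefore fail for at most one $x$.

For c), note that $G_{t,x}(0)\ne0$, so $\V=P_t(x,\cdot)*(1/G_{t,x})(w)$. Together with \eqref{rep}, this shows that $P_t(x,\cdot)$ has a density in $C^n(\R)$ if and only if $\V$ has one. In that case $\V*G(w)\in C^n(\R)$ for every germ $G$, and the closed graph argument gives $p\in C^{\omega,n}(\R)$ and the convergence of \eqref{series} in $C^n(K)$ for every compact interval $K\subset\R$. If $n+1<\gamma$, then $\V$ has a gain $c>n+1$, so $\V\in\Z_+^{c-1}\subset C^n(\R)$. Under \eqref{B} we conclude by Proposition \ref{inv}(3). \qed

\subsection{Proof of Theorem \ref{main}(1)}
For $t>0$ the Bernstein function $v_t$ is bounded, with limit $\bar v_t$ at infinity. Hence $v_t=\bar v_t-\widehat{\ell_t}$ for a positive measure $\ell_t$ on $(0,\infty)$ of mass at most $\bar v_t$. Put $V_t=\bar v_t\delta_0-\ell_t$, so that $\widehat{V_t}=v_t$.

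Fix $\lambda>-R$ and $0<t_0<\zeta_\lambda$. The functions $\psi$ and $\phi$ are holomorphic on $\Re z>-R$, and by comparison $\zeta_u\ge\zeta_\lambda$ for $u\ge\lambda$. So $v_{t_0}(u)$ and $\int_0^{t_0}\phi(v_s(u))ds$ are analytic in $u$ near every point of $[\lambda,\infty)$. The Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Theorem II.5b]{Wi}. It follows that $P_{t_0}(0,\cdot)$ and $\ell_{t_0}$ belong to $\M_\lambda$, and that
\[
\|V_{t_0}-\bar v_{t_0}\delta_0\|_\lambda=\bar v_{t_0}-v_{t_0}(\lambda)<\bar v_{t_0}+R .
\]
The Taylor series of $\psi$ and $\phi$ at $\bar v_{t_0}$ have radius at least $\bar v_{t_0}+R$. They therefore define holomorphic maps on an open ball of $\M_\lambda$ which contains $V_{t_0}$. By Cauchy's existence theorem in Banach spaces, the equation
\[
\widetilde V'(t)=-\psi(\widetilde V(t)),\qquad\widetilde V(t_0)=V_{t_0},
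\]
has a holomorphic solution in a disc centred at $t_0$. The Laplace transform at a point $u>\max(\lambda,0)$ is a character of $\M_\lambda$, so it maps $\widetilde V$ to a solution of the scalar equation in \eqref{lap}. Hence $\widetilde V(t)=V_t$ for real $t$. By \eqref{lap},
\begin{equation}\label{flow}
P_t(x,\cdot)=P_{t_0}(0,\cdot)*\exp\Big(-x\widetilde V(t)-\int_{t_0}^t\phi(\widetilde V(s))ds\Big),
\end{equation}
and the right-hand side is holomorphic in $(t,x)$ with values in $\M_\lambda$. \qed

\subsection{Proof of Theorem \ref{main}(2)}
We have $P_t(x,\cdot)=P_t(0,\cdot)*\exp(-xV_t)$ and $\|V_t\|_0\le2\bar v_t$. So $P_t(x,\cdot)$ is entire in $x$ with values in $\M_0$, and $\partial_x^jP_t(x,\cdot)=(-V_t)^{*j}*P_t(x,\cdot)$. This gives the stated bound.

For $r\geq0$, $\exp(-rV_t)$ is a sub-probability measure. Consequently
\[
\|\exp(-rV_t)-\delta_0\|_0\le2\wedge(2r\bar v_t),\qquad\|\exp(-rV_t)-\delta_0+rV_t\|_0\le2r^2\bar v_t^2 .
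\]
We may thus substitute $V_t$ for $u$ in \eqref{mech}. This shows that $\psi(V_t)$ and $\phi(V_t)$ belong to $\M_0$, with norms locally bounded in $t>0$. By (1), the identity $V_t-V_{t_0}=-\int_{t_0}^t\psi(V_s)ds$ holds in $\M_1$. Testing it against compactly supported functions, we see that $t\mapsto V_t$ is locally Lipschitz in $\M_0$. By dominated convergence, $\psi(V_t)$ and $\phi(V_t)$ are then continuous in $\M_0$. So $V_t$ is of class $C^1$ in $\M_0$, and by \eqref{flow} so are $P_t(x,\cdot)$ and its derivatives in $x$. \qed

\subsection{Proof of Corollary \ref{cor}}
By \eqref{sW}--\eqref{smu}, $\s_0=\infty$ if and only if $\s(\Pi)=\s(\mu)=\infty$. Also $\gamma=\infty$ if $h\to\infty$, and $\bar\gamma<\infty$ under \eqref{B}. So (1) follows from parts a) and b) of Theorem \ref{main}(3).

Since $\s(\Pi),\s(\mu)\ge-1$ and $\beta\le\alpha$, the inequalities \eqref{sW} and \eqref{sk} give $\s_0\ge\alpha-1$. Under the additional assumptions of (2) we have $\gamma=\bar\gamma$, $\beta\le\alpha-1$ and $\s(\mu)=-1$. Then \eqref{smu} forces $\s(\kappa)\le\alpha-1$, and (2) follows.

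In (3) we have $\gamma=\bar\gamma=0$ and $\s_0=\s(W)=\s(\Pi)+2\alpha$. If this number is finite, the exceptional point in b) is $x=0$. \qed

\section{Examples}\label{sec:ex}

\subsection{A long waiting time}\label{ex1}
Let $\psi(u)=u+u^2$ and $\phi(u)=\int_0^\infty(1-e^{-ur})e^{-\eta r}dr$, where $0<\eta<1/2$ and $k=1/(\eta(1-\eta))$ is not an integer. Then $e^{-F(\lambda)}=\lambda/(1+\lambda)$ and
\[
g(t,x)=C\big(\eta+(1-\eta)z\big)^ke^{-xz/(1-z)},\qquad z=e^{-t}.
\]
The spectral expansion of \cite{CLP} comes from the Taylor series of this function of $z$, whose radius is $\eta/(1-\eta)$. Hence $T_0=\log((1-\eta)/\eta)$, which is arbitrarily large for small $\eta$. By \eqref{key}, $t\mapsto P_te_\lambda(0)$ has branch points on the line $\Re t=T_0-F(\lambda)$. Nevertheless, Corollary \ref{cor} shows that $p$ is analytic in $(t,x)$ and smooth in $y>0$ for all $t>0$.

\subsection{Non-smoothness in time for bounded functions}\label{ex2}
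Let $\psi(u)=u+u^2$, $a=b=0$ and $\mu=\sum_{j\ge1}r_j^{-1/4}\delta_{r_j}$, where $r_j=2^{4^j}$. We claim that for each $t>0$ there is a bounded continuous $f$ such that $s\mapsto P_sf(0)$ is not twice differentiable at $t$.

Otherwise, the Banach--Steinhaus theorem applied to second difference quotients would give $|\partial_t^2P_te_{i\xi}(0)|\le C$ for all real $\xi$. With $v=v_t(i\xi)=i\xi e^{-t}/(1+i\xi(1-e^{-t}))$, we have
\[
\partial_t^2P_te_{i\xi}(0)=\big(\phi(v)^2+\phi'(v)\psi(v)\big)P_te_{i\xi}(0).
\]
Since $\mu$ is finite, $\phi(v)$ is bounded and $|P_te_{i\xi}(0)|$ is bounded below. Take $\xi=r_j^{-1/2}$, so that $|\psi(v)|\asymp r_j^{-1/2}$ and $\Re v\asymp1/r_j$. In the sum $\phi'(v)=\sum_lr_l^{3/4}e^{-r_lv}$, the term $l=j$ has modulus comparable to $r_j^{3/4}$. The earlier terms contribute $O(r_j^{3/16})$ and the later ones $O(1)$. Thus $|\phi'(v)\psi(v)|\asymp r_j^{1/4}\to\infty$, a contradiction.

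\subsection{Jump diffusions}
If $\sigma>0$, then $\alpha=\bar\alpha=2$ and $\gamma=\bar\gamma=b/\sigma^2$. So for all $t>0$, and whatever the L\'evy measures, $p_t(x,\cdot)$ has exponent at least $b/\sigma^2+1$. This value is attained when $\mu$ has an atom.

The criterion \eqref{bdry} also decides the borderline case at the origin. Let $\psi(u)=u^2$ and $b=n+1$. For small $r$ we have $\int_1^\infty(1-e^{-ur})u^{-2}du\asymp r\log(1/r)$. Hence the kernel has a density in $C^n(\R)$ if and only if $\int_0^1r\log(1/r)\mu(dr)=\infty$.

\subsection{Stable and tempered stable mechanisms}
Let $1<\alpha\le2$, $0<\beta\le1$, $c>0$, $c_1\in\R$ and $\eta_1,\eta_2\ge0$, and consider
\[
\psi(u)=(u+\eta_1)^\alpha-\eta_1^\alpha+c_1u,\qquad\phi(u)=c\big((u+\eta_2)^\beta-\eta_2^\beta\big).
\]
Both L\'evy measures are smooth, so $p$ is infinitely differentiable on $(0,\infty)^3$ for all values of the parameters. In the case $\beta=\alpha-1<1$, smoothness in $y$ was left open in \cite[Section 7.2]{CLP}, except for one special choice of the other parameters. The index $\gamma$ equals $\infty$, $c$ or $0$ according as $\beta$ is larger than, equal to or smaller than $\alpha-1$.

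Finally, add one atom to $\Pi$ and take $\phi\equiv0$. Corollary \ref{cor}(3) gives $\s(p_t(x,\cdot))=2\alpha-1$ for all $t,x>0$. For $\alpha=2$ this agrees with the example of \cite[Section 7.3]{CLP}, in which the density is $C^2$ but not $C^3$.

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BOS} A. Behme, D. Oechsler and R. L. Schilling, On $q$-scale functions of spectrally negative L\'evy processes, \emph{Adv. Appl. Probab.} 55 (2023); arXiv:2109.09359.
\bibitem{Be} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{CKS} T. Chan, A. E. Kyprianou and M. Savov, Smoothness of scale functions for spectrally negative L\'evy processes, \emph{Probab. Theory Related Fields} 150 (2011), 691--708.
\bibitem{CLP} M. Chazal, R. Loeffen and P. Patie, Smoothness of continuous state branching with immigration semigroups, \emph{J. Math. Anal. Appl.} 459 (2018); arXiv:1806.00507.
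\bibitem{CM} S. Chen and C. Ma, Coupling for one-dimensional subcritical and critical CBI processes with jumps, arXiv:2609.11756.
\bibitem{FMS} D. Filipovi\'c, E. Mayerhofer and P. Schneider, Density approximations for multivariate affine jump-diffusion processes, \emph{J. Econometrics} 176 (2013), 93--111.
\bibitem{FJKR} M. Friesen, P. Jin, J. Kremer and B. R\"udiger, Regularity of transition densities and ergodicity for affine jump-diffusions, \emph{Math. Nachr.} 296 (2023), 1117--1134.
\bibitem{FJR} M. Friesen, P. Jin and B. R\"udiger, Existence of densities for multi-type CBI processes, arXiv:1810.00400.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{KW} K. Kawazu and S. Watanabe, Branching processes with immigration and related limit theorems, \emph{Theory Probab. Appl.} 16 (1971), 36--54.
\bibitem{KM} M. Keller-Ressel and A. Mijatovi\'c, On the limit distributions of continuous-state branching processes with immigration, \emph{Stochastic Process. Appl.} 122 (2012), 2329--2345.
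\bibitem{KKR} A. Kuznetsov, A. E. Kyprianou and V. Rivero, The theory of scale functions for spectrally negative L\'evy processes, in \emph{L\'evy Matters II}, Springer, 2012; arXiv:1104.1280.
\bibitem{Ky} A. E. Kyprianou, \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed., Springer, 2014.
\bibitem{Li} Z. Li, Continuous-state branching processes with immigration, arXiv:1901.03521.
\bibitem{LM} Z. Li and C. Ma, Asymptotic properties of estimators in a stable Cox--Ingersoll--Ross model, \emph{Stochastic Process. Appl.} 125 (2015), 3196--3233.
\bibitem{LRY} R. Liu, Y.-X. Ren and T. Yang, Stationary measures and the continuous-state branching process conditioned on extinction, arXiv:2309.01300.
\bibitem{Og} Y. Ogura, Spectral representation for branching processes with immigration on the real half line, \emph{Publ. Res. Inst. Math. Sci.} 6 (1970), 307--321.
\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
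\bibitem{Wi} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.
\bibitem{Wo} S. J. Wolfe, On the continuity properties of $L$ functions, \emph{Ann. Math. Statist.} 42 (1971), 2064--2073.
\end{thebibliography}
\end{document}
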